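# A short proof of the homotopy principles for equivariant isomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutzschebauch, Lárusson and Schwarz proved that a strict $G$-diffeomorphism between Stein $G$-manifolds with a common quotient is homotopic to a $G$-biholomorphism. Under an infinitesimal lifting hypothesis, they proved the same for strong $G$-homeomorphisms. We give a short proof of both theorems in full generality. It quotes no Oka principle and uses no nonlinear splitting lemma. Its analytic core is a linear $\bar\partial$-equation in one complex variable.

## 1. Introduction

Let a reductive complex Lie group $G$ act holomorphically on connected Stein manifolds $X$ and $Y$. Assume that they have a *common quotient* $Q$: both categorical quotients are identified with $Q$, and the fibres $X_q$, $Y_q$ are $G$-biholomorphic for every $q\in Q$. We write $p$ for both quotient maps. The *Luna strata* partition $Q$ by the isomorphism type of the fibre. Unless stated otherwise, maps between $X$ and $Y$ are equivariant and induce the identity on $Q$.

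The following notions are from [KLS17].

* A diffeomorphism $\Phi:X\to Y$ is *strict* if it is biholomorphic on each reduced fibre of $p$.
* Fix $q\in Q$ and an isotypic component of the $G$-finite holomorphic functions. Let $f$ and $f'$ be columns of minimal generators of this component over $\mathcal O_{Q,q}$, on $X$ and $Y$ respectively. They restrict to bases on $X_q\cong Y_q$, so they have equal length. A homeomorphism $\Phi$ is *strong* if, for all such choices, $f'\circ\Phi=af$ for an invertible matrix $a$ of continuous functions near $q$. In a *homotopy* of strong homeomorphisms, $a$ is required to be jointly continuous in time and on $Q$.
* $X$ has the *infinitesimal lifting property* if every local holomorphic vector field on $Q$ tangent to the Luna strata lifts, locally on $Q$, to an invariant holomorphic vector field on $X$.

**Theorem.**

**(a)** *Every strict diffeomorphism $X\to Y$ is smoothly homotopic, through strict diffeomorphisms, to a $G$-biholomorphism.*

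**(b)** *Suppose that $X$ has the infinitesimal lifting property, or that $X$ and $Y$ are locally $G$-biholomorphic over $Q$. Then every strong homeomorphism $X\to Y$ is homotopic, through strong homeomorphisms, to a $G$-biholomorphism.*

This contains Theorems 1.1–1.4 of [KLS17].

### Previous work

For free actions the theorem is a case of Grauert's Oka principle [Gra, Car]. For generic actions that are locally isomorphic over $Q$, the existence of a biholomorphism was proved in [KLS15].

The general theorem is due to Kutzschebauch, Lárusson and Schwarz [KLS17]; see also their survey [KLS22]. Their proof introduces diffeomorphisms "of type $\mathcal F$" and reduces to them by induction over the strata. It then proves a closedness theorem for modules of smooth vector fields, constructs logarithms near the identity, and adapts Cartan's approximation and splitting arguments.

Schwarz [Sch18] later constructed logarithms of strong homeomorphisms more directly, but he quotes the theorem itself. Studer [St20, St21] streamlined the topological part and the splitting step of such Oka principles; for this theorem, [St20] takes its analytic input from [KLS17]. I know of no other complete proof.

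### What is new

The contribution is the proof, which has three steps.

1. Local biholomorphisms are obtained by lifting a single vector field and applying Poincaré's linearisation theorem (§4).
2. An explicit formula deforms $\Phi$ to a map $x\mapsto\Psi_{p(x)}(x)$. Here $Q\subset\mathbb C^N$, and $\Psi_w$ is a biholomorphism over a neighbourhood of $w$ that depends smoothly on $w\in\mathbb C^N$ (§5).
3. The dependence on $w$ is removed one real coordinate at a time. Each removal is a *linear* problem (§6). An exhaustion finishes the proof (§7).

Every deformation in step 3 comes with its generating vector field. We therefore need neither the logarithms nor the closedness theorem of [KLS17, §§6–7]. Cartan's machinery [KLS17, §§9–10] and the inductions over strata also disappear. No result of [KLS17] is used.

Several ideas are borrowed. The scaling and averaging arguments of §3 are adapted from [KLS15, KLS17] and are proved here in full. Lifts of the Euler field occur in [KLS17b]. Families of germs go back to Gromov [Gro, §2.2], and maps of type $\mathcal F$ are locally diagonals of such families. Linearising by differentiating along a path is the method of Cartan [Car] and Moser [Mos]. The kernel in Lemma 6 is a weighted Cauchy kernel of the kind studied in [BA].

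## 2. Preliminaries

### Standard facts

A *tube* is a $G$-vector bundle $T=G\times^HW\to G/H$, where $H\subset G$ is reductive and $W$ is an $H$-module. Scalar multiplication $t[g,v]=[g,tv]$ descends to $T/\!\!/G=W/\!\!/H$. We write $0$ for the image of the zero section in this quotient. A neighbourhood of $0$ is *star-shaped* if it is stable under all $t\in[0,1]$. Such neighbourhoods form a basis at $0$. A subscript $U$ denotes the part of a space lying over $U$.

**(F1) Slices** [Lun, Sno, Hei]. Each fibre $X_q$ contains a unique closed orbit, which lies in the closure of every orbit in $X_q$. Over a neighbourhood of $q$, $X$ is $G$-biholomorphic to some $T_U$, with $q$ corresponding to $0$. The tube $T$ is determined by $X_q$. A holomorphic germ $(W,0)\to W$ that is equivariant for a maximal compact subgroup of $H$ extends to an $H$-equivariant holomorphic map over a neighbourhood of $0\in W/\!\!/H$.

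**(F2) Coherence** [Rob; Sch80, §6]. The invariant holomorphic vector fields form a coherent sheaf on $Q$. So does each isotypic component of the holomorphic functions. On a tube, the latter sheaves are generated by regular algebraic functions.

By [Nar] there is a proper injective holomorphic map $Q\to\mathbb C^N$. We use it to regard $Q$ as a closed subset of $\mathbb C^N$ and $p$ as a map to $\mathbb C^N$. The map is finite, so the sheaves in (F2) are coherent on $\mathbb C^N$. Hence so is the sheaf
$$\mathfrak a(U)=\{\text{invariant holomorphic vector fields }\xi\text{ on }X_U\text{ with }dp(\xi)=0\}.$$
Its Lie bracket is $\mathcal O_{\mathbb C^N}$-bilinear.

**(F3) Coefficients.** Let $\mathcal S$ be one of these sheaves and $B\subset\mathbb C^N$ a ball. By Cartan's Theorem A, finitely many global sections $e_1,\dots,e_k$ generate $\mathcal S$ over $B$. For convex open $D\subset B$, Theorem B shows that $\mathcal O(D)^k\to\mathcal S(D)$ is a continuous surjection of Fréchet spaces. Smooth families lift through such surjections [Tre, 43.9, 44.1, 50.1]. Thus a smooth family in $\mathcal S(D)$ can be written as $\sum b_i(s,z)e_i$, with $b_i$ smooth in $(s,z)$ and holomorphic in $z$.

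### Families

Let $P$ be a smooth manifold, possibly with corners, and let $\Omega\subset P\times\mathbb C^N$ be open. Put $X_\Omega=\{(s,x):(s,p(x))\in\Omega\}$. A *family over $\Omega$* is an equivariant homeomorphism
$$X_\Omega\to Y_\Omega,\qquad (s,x)\mapsto(s,\Phi_s(x)),\qquad p\circ\Phi_s=p.$$
Let $\mathcal R_X$ be the sheaf of rings on $P\times Q$ whose sections are locally finite sums $\sum a_j(s,p(x))f_j(x)$, with $a_j$ continuous and $f_j$ holomorphic and $G$-finite. We call a family

* *strict* if it is a diffeomorphism and every $\Phi_s$ is strict;
* *holomorphic* if it is a diffeomorphism and every $\Phi_s$ is biholomorphic;
* *strong* if $\Phi^*\mathcal R_Y=\mathcal R_X$.

A holomorphic family is thus only smooth in $s$. It is strict, and it is strong by (F3).

All three notions are local on $\Omega$ and are preserved by composition and inversion. Strict and strong families are also preserved by *substitution*:
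$$\Phi'_{s'}(x)=\Phi_{\varphi(s',p(x))}(x),\qquad \varphi(s',z)\text{ smooth}.$$
This is immediate, since the inverse is obtained by the same substitution in $\Phi^{-1}$. For strong families, continuity of $\varphi$ suffices. Holomorphic families are preserved when $\varphi$ is smooth and independent of $z$.

"Near" a set means on some open neighbourhood of it. We reparametrise homotopies to be stationary near their ends, so that they can be concatenated and extended to all real times.

**Lemma 1.** *For $P$ a point or $[0,1]$, the strong families over $P\times\mathbb C^N$ are the strong homeomorphisms or the homotopies of §1, respectively.*

*Proof.* Invertible matrices as in §1 clearly give $\Phi^*\mathcal R_Y=\mathcal R_X$.

Conversely, assume this equality. Projecting to an isotypic component and using a partition of unity on $P$, we get $f'\circ\Phi=af$ and $f=b(f'\circ\Phi)$, with $a,b$ continuous near $P\times\{q\}$. Following a trick of Mather, we may replace $a$ by $a+c(1-ba)$ for any matrix $c$. At a point $(s,q)$ this is invertible if the image of $c$ is a complement of $\operatorname{im}a$ and $c$ is injective on $\ker a$. So for each $s$ the suitable $c$ form a nonempty Zariski open set, which is connected. Suitability is an open condition in $(s,c)$, so locally constant choices can be joined to a continuous $c(s)$. ∎

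One may prefer to let a strong family carry isomorphisms of the non-reduced fibres as part of its data. In that case, read sections of $\mathcal R_X$ as families of functions on those fibres. The arguments below are unchanged.

**Lemma 2.** *Let $\eta_t$ be a smooth family of sections of $\mathfrak a$ over $[0,1]\times\Omega$. Its flow exists for all $t\in[0,1]$ and is a holomorphic family of automorphisms of $X$ over $[0,1]\times\Omega$.*

*Proof.* Fix $(s,q)\in\Omega$ with $q\in Q$. Trajectories starting in $X_q$ stay in $X_q$. A point of the closed orbit in $X_q$ has a neighbourhood $O$ such that trajectories starting in $O$, at any time, exist for a fixed time $\varepsilon>0$ in both directions within $[0,1]$. By invariance the same holds on $G\cdot O$, which contains $X_q$ by (F1). So the flow exists throughout $[0,1]$. The rest is standard dependence on parameters. ∎

From now on we fix one of the two cases of the theorem. *Admissible* means strict in case (a) and strong in case (b).

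## 3. Scaling

Let $T=G\times^HW$ be a tube. Let $h_1,\dots,h_m$ be homogeneous generators of $\mathbb C[T]^G=\mathbb C[W]^H$, of degrees $d_i>0$.

An equivariant automorphism of the vector bundle $T$, allowed to move the base, has the form
$$[g,v]\mapsto[g\gamma,\ell v],\qquad \gamma\in N_G(H),\quad \ell\in GL(W).\tag{1}$$
Those that fix every $h_i$ form a Lie group $L$ acting smoothly on $T$. The pair $(\gamma,\ell)$, modulo $H$, can be read off near $[e,0]$. So a continuous or smooth family of such automorphisms is a continuous or smooth map to $L$.

For $0<t\le1$ put $\Phi^t(x)=t^{-1}\Phi(tx)$.

**Lemma 3.**

**(i)** *Let $\Phi:T_U\to T_{U'}$ be admissible when the neighbourhoods $U,U'$ of $0$ are identified by a biholomorphism $\psi$ fixing $0$. As $t\to0$, $\Phi^t$ converges locally uniformly to an automorphism $\Phi^0$ of the form (1).*

**(ii)** *Let $U$ be star-shaped and let $\Phi_s$, $s\in P$, be an admissible family of automorphisms of $T_U$ over the identity. Then $\Phi_s^t$, $(t,s)\in[0,1]\times P$, is an admissible family, and $\Phi_s^0\in L$. It is a holomorphic family if $\Phi_s$ is.*

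*Proof.* We treat (i) and (ii) together, with $\psi=\mathrm{id}$ in (ii).

*Strict case.* The map $\Phi$ preserves the zero section, which is the closed orbit over $0$. In bundle charts write $\Phi(b,v)=(\alpha(b,v),\beta(b,v))$, where $\beta(b,0)=0$. Then
$$\Phi^t(b,v)=\Big(\alpha(b,tv),\ \int_0^1 d_v\beta(b,\tau tv)\,v\,d\tau\Big).$$
This is smooth up to $t=0$, jointly with any parameters. The same holds for $\Phi^{-1}$. Hence $\Phi^0$ has the form (1) with $\ell$ invertible and real linear. We must show that $\ell(iv)=i\ell(v)$ for all $v$.

Suppose that $v$ lies in the null cone $\{h=0\}$. Then the line $\mathbb Cv$ lies in one fibre, so $\Phi$ is holomorphic on it, and $\ell(iv)=i\ell(v)$.

Next let $W_0$ be the fixed space of the identity component $H^0$. The map $\ell$ normalises the action of $H$, so it preserves $W_0$. The map $h\circ\ell$ is holomorphic, being a limit of the holomorphic maps $h\circ\Phi^t$. Since $H$ acts on $W_0$ through a finite group, $h|_{W_0}$ has finite fibres and is generically an immersion. By the chain rule, $\ell$ is complex linear on $W_0$.

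Finally, $W_0$ and the null cone span $W$. Indeed, a nontrivial irreducible $H^0$-module is spanned by the orbit of a vector of nonzero weight, and such a vector lies in the null cone. This proves the strict case. The assertion about holomorphic families follows, since they are strict.

*Strong case.* Let $R=\mathbb C[T]=\bigoplus_{d\ge0} R_d$, graded by degree along the fibres of the bundle, and let $R_+=\bigoplus_{d>0}R_d$. The algebra $R$ is generated by $R_0=\mathbb C[G/H]$ and $R_1$.

Fix $s_0\in P$, and let $\mathcal C$ be the ring of continuous germs at $(s_0,0)\in P\times T/\!\!/G$. By (F2), the stalk of $\mathcal R_T$ there is $\mathcal R=\mathcal C R$. Put
$$I=\sum\mathcal C h_i,\qquad J=\mathcal C R_+ .$$
Let $\rho:\mathcal R\to\mathcal C$ be averaging over a maximal compact subgroup of $G$. We claim that
$$J=\{F\in\mathcal R:\rho(F\mathcal R)\subset I\}.\tag{2}$$

The inclusion $\subset$ holds because $\rho$ preserves degrees. For the converse, note that the pairing $\rho(ff')$ on $R_0$ is nondegenerate: its kernel is a proper $G$-stable ideal of $\mathbb C[G/H]$, hence zero. Write $F\equiv\sum a_jf_j \pmod J$ with $f_j\in R_0$ linearly independent. Choose $f_k^*\in R_0$ with $\rho(f_jf_k^*)=\delta_{jk}$. Then $a_k\equiv\rho(Ff_k^*)\pmod I$. If $F$ lies in the right side of (2), then every $a_k$ lies in $I$, so $F\in J$.

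The ring automorphism $\Phi^*$ commutes with $\rho$. It preserves $I$, because $I$ is generated by the holomorphic germs vanishing at $0$ and $\psi$ is biholomorphic. By (2) it preserves $J$, and hence $J^d=\mathcal C R_{\ge d}$.

For $f\in R_d$ we can therefore write $f\circ\Phi=\sum a_jf_j$ with $f_j\in R_{n_j}$ and $n_j\ge d$. Then
$$f(\Phi_s^t(x))=\sum_j t^{\,n_j-d}\,a_j(s,t\,p(x))\,f_j(x).\tag{3}$$
The coefficients are continuous up to $t=0$. Near any $t>0$, a formula of the same kind holds with no condition on the degrees.

Applying (3) to generators of $R$ shows that $\Phi_s^t$ extends continuously to $t=0$. Formula (3) also shows that the extended family pulls $\mathcal R_T$ back into itself, and that $(\Phi_s^0)^*R_d\subset R_d$. The same holds for $\Phi^{-1}$. So the extended family is strong, and $\Phi_s^0$ is a vector bundle automorphism. ∎

## 4. Local biholomorphisms

**Proposition 4.** *Let $\Phi:X\to Y$ be strict, or let it be strong and let $X$ have the infinitesimal lifting property. Then $X$ and $Y$ are locally $G$-biholomorphic over $Q$.*

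*Proof.* In slices at a point of $Q$, the map $\Phi$ becomes a map $T_U\to T_{U'}$ over a biholomorphism $\psi$ fixing $0$. We must lift $\psi$ biholomorphically near $0$.

By Lemma 3(i), we may compose the slice chart of $Y$ with $(\Phi^0)^{-1}$ and assume that $\Phi^0=\mathrm{id}$. The functions $F_i=h_i\circ\Phi$ are invariant and holomorphic, and $t^{-d_i}F_i(tx)\to h_i(x)$. Thus, on $W$,
$$F_i=h_i+\text{terms of degree}>d_i .$$

Let $E$ be the Euler vector field, so that $Eh_i=d_ih_i$. We first find a holomorphic vector field $A$ near $0\in W$ with
$$AF_i=d_iF_i\qquad\text{for all }i.\tag{4}$$

In the strong case, the field $E$ on $T_{U'}$ induces a vector field on the quotient. This field is tangent to the strata, because scaling maps fibres isomorphically to fibres. A lift of it to $X$ solves (4) on $T$ near $[e,0]$. In the strict case, $\Phi^*E$ is a smooth solution there.

Near $[e,0]$, the tube is a product of $W$ and an open subset of $G/H$, and invariant functions depend only on the factor $W$. So in both cases the $W$-component of the solution solves (4) on $W$. In the strict case, take its Taylor series in $(v,\bar v)$ and set $\bar v=0$. This gives a formal solution of the linear system (4). Since $\mathbb C[[v]]$ is faithfully flat over $\mathbb C\{v\}$, there is a convergent solution.

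Average $A$ over a maximal compact subgroup of $H$. Write $A=A_0+A_1+\cdots$, where $A_k$ has coefficients of degree $k$. Degree $d_i-1$ of (4) gives $A_0h_i=0$. So the vector $A_0\in W^H$ annihilates all invariant linear forms, and $A_0=0$. Degree $d_i$ now gives $(A_1-E)h_i=0$, whence $(A_1-E)F_i=0$. Subtracting $A_1-E$ from $A$, we may assume that $A=E+O(|v|^2)$.

All eigenvalues of the linear part of $A$ equal $1$, so they lie in the Poincaré domain and have no resonances. By Poincaré's theorem [Arn, Ch. 5], there is a biholomorphic germ $\theta=\mathrm{id}+O(|v|^2)$ with $\theta_*A=E$. It is unique, since a germ preserving $E$ is linear. Hence it commutes with the compact subgroup.

By (4), $F_i\circ\theta^{-1}$ is homogeneous of degree $d_i$, so it equals its leading term $h_i$. Thus $h_i\circ\theta=F_i$. By (F1) and the identity theorem, $\theta$ and $\theta^{-1}$ extend to mutually inverse $H$-maps over neighbourhoods of $0\in W/\!\!/H$. The map $[g,v]\mapsto[g,\theta(v)]$ is the required lift of $\psi$. ∎

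In both cases of the theorem, we now know that $X$ and $Y$ are locally $G$-biholomorphic over $Q$.

## 5. Fields of holomorphic germs

For $K\subset\mathbb C^N$ let $\Delta_K=\{(w,z):w=z\in K\}$. A *germ field on $K$* is a holomorphic family $\Psi_w$, with parameter $w\in\mathbb C^N$, defined near $\Delta_K$. Its *diagonal* is the map $x\mapsto\Psi_{p(x)}(x)$. A *homotopy* of germ fields is a holomorphic family near $[0,1]\times\Delta_K$. By substitution, the diagonal of such a homotopy is both a strict and a strong family.

**Proposition 5.** *Every admissible $\Phi:X\to Y$ is admissibly homotopic to the diagonal of a germ field on $\mathbb C^N$.*

*Proof.* Call an open set $U\subset\mathbb C^N$ a *chart* if it misses $Q$, or if $X_U$ and $Y_U$ can be identified with the same tube over a star-shaped set, using the same identification of quotients. By local biholomorphy and (F1), the charts form a basis of the topology.

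*A nested cover.* Choose covers $\mathcal U_0,\dots,\mathcal U_{2N+1}$ of $\mathbb C^N$ by charts, each a star refinement of the preceding one. Choose a locally finite open cover $\mathcal V=\mathcal V_0\cup\dots\cup\mathcal V_{2N}$ refining $\mathcal U_{2N+1}$, such that the members of each $\mathcal V_j$ are pairwise disjoint. For example, take a sufficiently fine triangulation, and let $\mathcal V_j$ consist of the open stars, in the barycentric subdivision, of the barycentres of the $j$-simplices.

For $V\in\mathcal V_j$, choose $U(V)\in\mathcal U_j$ containing every member of $\mathcal U_{j+1}$ that meets $V$. Then $V\subset U(V)$, and
$$V\in\mathcal V_j,\quad V'\in\mathcal V_k,\quad j<k,\quad V\cap V'\ne\emptyset\quad\Longrightarrow\quad U(V')\subset U(V).\tag{5}$$
Choose smooth functions $\chi_V:\mathbb C^N\to[0,1]$, supported in $V$, such that the interiors of the sets $\{\chi_V=1\}$ cover $\mathbb C^N$. Put
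$$\Omega_j=\{(w,z): z\in U(V)\text{ whenever }V\in\mathcal V_0\cup\dots\cup\mathcal V_{j-1}\text{ and }w\in\operatorname{supp}\chi_V\}.$$
These are decreasing open neighbourhoods of the diagonal. By (5), $V\times U(V)\subset\Omega_j$ for $V\in\mathcal V_j$.

*The deformation.* Start with the constant family $\Psi_w=\Phi$ over $\Omega_0=\mathbb C^N\times\mathbb C^N$. Suppose that an admissible family $\Psi$ over $\Omega_j$ has been constructed.

For each $V\in\mathcal V_j$ whose chart meets $Q$, apply Lemma 3(ii) in $U(V)$. This gives a family $\Psi_w^t$ and a continuous map $V\to L$, $w\mapsto\Psi_w^0$. Approximate this map by a smooth map $\mu:V\to L$, so closely that $\nu(w)=\log\big((\Psi_w^0)^{-1}\mu(w)\big)$ is defined by the local inverse of the exponential map of $L$. Then $\nu$ is continuous, and it is smooth wherever $\Psi_w^0$ is. In the strict case take $\mu(w)=\Psi^0_w$, so that $\nu=0$.

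Over $V\times U(V)$ define
$$\Psi_{t,w}=\Psi_w^{\,1-t\chi_V(w)}\circ\exp\big(t\chi_V(w)\nu(w)\big),\qquad 0\le t\le1 .$$
Where $w$ lies outside the supports of all $\chi_V$, $V\in\mathcal V_j$, put $\Psi_{t,w}=\Psi_w$. These definitions agree on overlaps and give an admissible homotopy over $\Omega_{j+1}$.

By Lemma 3(ii), the new family $\Psi_{1,w}$ is holomorphic over every open set of parameters $w$ over which $\Psi_w$ was. It is also holomorphic over the interior of each set $\{\chi_V=1\}$, $V\in\mathcal V_j$, where it equals $\mu(w)$.

After $2N+1$ steps the family is holomorphic over all of $\Omega_{2N+1}$, so it is a germ field. Concatenate the homotopies and substitute $w=p(x)$. ∎

## 6. Removing the parameters

Let $y_1,\dots,y_{2N}$ be the real and imaginary parts of the coordinates of $z\in\mathbb C^N$. A *box* is a product of compact intervals in these coordinates; points are allowed as intervals.

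Let $C\subset\mathbb R^k\times\mathbb C^N$ be a compact set whose slices $C_s$, $s\in\mathbb R^k$, are boxes or empty. Let $y$ be one of the $y_j$, and put
$$\widehat C=\{(s,r,z):(s,z)\in C,\ r=y(z)\}.$$
The slices of $\widehat C$ for fixed $(s,r)$ are again boxes or empty. We show how to remove the real parameter $r$ from a holomorphic family near $\widehat C$.

**Lemma 6.** *Let a square matrix $M$ and a vector $b$ be smooth near $\widehat C$ and holomorphic in $z$. Then*
$$\partial_ru+Mu=b\tag{6}$$
*has a solution $u$ that is smooth near $\widehat C$ and holomorphic in $z$.*

*Proof.* Solutions can be patched by a partition of unity in $s$, so we work near one value of $s$. After permuting coordinates and possibly multiplying one by $-i$, write $z=(\zeta,z')$ with $y=\operatorname{Re}\zeta$.

The slice of $C$ is a product. By compactness, we may therefore assume that $M$ and $b$ are defined and bounded on a set
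$$(s,z')\in O,\qquad \zeta\in D,\qquad |r-\operatorname{Re}\zeta|<\varepsilon,$$
with $O$ open and $D$ a bounded open rectangle, and that $u$ is needed only for $\zeta$ in an open set $D_0\Subset D$.

Choose $\chi\in C_c^\infty(D)$ equal to $1$ on $D_0$. Let $M_0$ and $b_0$ be the values of $\frac12\chi M$ and $\frac12\chi b$ at $r=\operatorname{Re}\zeta$. We first solve
$$\partial_{\bar\zeta}u_0+M_0u_0=b_0 .\tag{7}$$

For $\tau>0$ put
$$Sf(\zeta)=\frac1\pi\int_D\frac{e^{\tau\bar\omega(\zeta-\omega)}}{\zeta-\omega}\,f(\omega)\,dA(\omega).$$
The kernel differs from the Cauchy kernel by a smooth function that is holomorphic in $\zeta$. Hence $\partial_{\bar\zeta}Sf=f$ on $D$. Give $C(\overline D)$ the norm $\sup|f(\zeta)|e^{-\tau|\zeta|^2/2}$. From the identity
$$e^{-\tau|\zeta|^2/2}\,\big|e^{\tau\bar\omega(\zeta-\omega)}\big|\,e^{\tau|\omega|^2/2}=e^{-\tau|\zeta-\omega|^2/2}$$
we obtain
$$\|S\|\le\frac1\pi\int_{\mathbb C}\frac{e^{-\tau|\omega|^2/2}}{|\omega|}\,dA(\omega)=\sqrt{2\pi/\tau}.$$

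Fix $\tau$ so large that $\|SM_0\|\le\frac12$ for all $(s,z')\in O$. Then
$$u_0=(1+SM_0)^{-1}Sb_0$$
solves (7). As a map from $O$ to continuous functions on $\overline D$, it is smooth, and it is holomorphic in $z'$. Like the Cauchy transform, $S$ improves the Hölder regularity of functions supported in $\operatorname{supp}\chi$. So the identity $u_0=S(b_0-M_0u_0)$ shows inductively that $u_0$ is a smooth map into $C^l$ for every $l$. Thus $u_0$ is jointly smooth.

For $\zeta\in D_0$, let $u$ solve the linear ordinary differential equation (6) with initial condition
$$u(s,\operatorname{Re}\zeta,z)=u_0(s,z).$$
It is smooth, and holomorphic in $z'$. Differentiating the initial condition and using (7), we find at $r=\operatorname{Re}\zeta$ that
$$\partial_{\bar\zeta}u=\partial_{\bar\zeta}u_0-\tfrac12\partial_ru=\tfrac12(b-Mu_0)-\tfrac12(b-Mu_0)=0 .$$
Since $M$ and $b$ are holomorphic in $\zeta$, we also have $(\partial_r+M)\partial_{\bar\zeta}u=0$. Hence $\partial_{\bar\zeta}u$ vanishes identically. ∎

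**Lemma 7.** *Let $\Psi$ be a holomorphic family near $\widehat C$, with parameters $(s,r)$. There is a holomorphic family $\Psi_t$ near $[0,1]\times\widehat C$ such that $\Psi_0=\Psi$ and $\Psi_1$ is independent of $r$, that is, comes from a holomorphic family near $C$.*

*If $\Psi$ is already independent of $r$ for $s$ near a closed set $P_0$, we can arrange that $\Psi_t=\Psi$ for $s$ near $P_0$.*

*Proof.* We identify holomorphic vector fields with real ones in the usual way. Put $\xi=-(d_x\Psi)^{-1}\partial_r\Psi$. This is a smooth family of sections of $\mathfrak a$. As a map to $Y$, $\Psi$ is constant along the vector field $\partial_r+\xi$.

We seek a smooth family $\eta$ of sections of $\mathfrak a$, near $[0,1]\times\widehat C$, such that the vector fields
$$Z=\partial_r+(1-t)\xi\qquad\text{and}\qquad Z'=\partial_t+\eta$$
commute. This is the linear equation
$$\partial_r\eta+(1-t)[\xi,\eta]=-\xi .\tag{8}$$

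Take generators $e_i$ of $\mathfrak a$ over a large ball, and write $[e_i,e_j]=\sum_l c_{ij}^le_l$ with $c_{ij}^l$ holomorphic. The slices of $\widehat C$ are convex. So (F3) and a partition of unity in $(s,r)$ give $\xi=\sum b_ie_i$ near $\widehat C$, with $b_i$ smooth and holomorphic in $z$. Since the bracket is $\mathcal O$-bilinear, $\eta=\sum u_le_l$ solves (8) provided that
$$\partial_ru_l+(1-t)\sum_{i,j}b_ic_{ij}^l\,u_j=-b_l\qquad\text{for all }l .$$
Lemma 6, applied to $[0,1]\times C$, solves this system.

For the last assertion of the lemma, multiply $\eta$ by a smooth function $\chi(s)$ that vanishes near $P_0$ and satisfies $\chi\xi=\xi$. This preserves (8).

Let $g_t$ be the flow of $\eta$, which exists by Lemma 2, and put $\Psi_t=\Psi\circ g_t^{-1}$. For a smooth function $f$ on $Y$, regard $F=f\circ\Psi_t$ as a function of $(t,s,r,x)$. By construction $Z'F=0$, and $ZF=0$ at $t=0$. Since $Z'ZF=ZZ'F=0$, we get $ZF=0$ for all $t$.

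At $t=1$ this says that $\partial_r\Psi_1=0$. On a neighbourhood of $\widehat C$ of the form $\{(s,z)\text{ near }C,\ |r-y(z)|<\varepsilon\}$, the family $\Psi_1$ is therefore independent of $r$. ∎

Call a germ field *holonomic on $K$* if, near $\Delta_K$, we have $\Psi_w=\sigma$ for a single $G$-biholomorphism $\sigma$ defined over a neighbourhood of $K$.

**Proposition 8.** *Let $K$ be a box.*

**(i)** *Every germ field on $K$ is homotopic to a holonomic one.*

**(ii)** *Let $\Psi_\lambda$, $\lambda\in[0,1]$, be a homotopy of germ fields on $K$ that is holonomic for $\lambda$ near $\{0,1\}$. There is a holomorphic family $\Psi_{t,\lambda}$ near $[0,1]^2\times\Delta_K$ that equals $\Psi_\lambda$ when $t=0$ or $\lambda$ is near $\{0,1\}$, and is independent of $w$ when $t=1$.*

*Proof.* For (ii), let $w_1,\dots,w_{2N}$ be the real coordinates of $w$. For $0\le k\le2N$ put
$$C_k=\{(\lambda,w_{k+1},\dots,w_{2N},z):\ \lambda\in[0,1],\ z\in K,\ w_j=y_j(z)\text{ for }j>k\}.$$
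Then $C_0=[0,1]\times\Delta_K$ and $C_{2N}=[0,1]\times K$. Moreover, $C_{k-1}=\widehat{C_k}$ with $r=w_k$ and $y=y_k$.

Apply Lemma 7 successively for $k=1,\dots,2N$, with $P_0=\{\lambda=0\text{ or }1\}$. Regard the resulting homotopies as families near $[0,1]\times C_0$, and concatenate them. Part (i) is the same argument without $\lambda$. ∎

## 7. Exhaustion

Let $K_n=[-n,n]^{2N}$ for $n\ge1$, and let $K_0=\emptyset$. Let $B_n\subset K_n$ be the open ball of radius $n$ about $0$.

**Lemma 9.** *Let $\Psi$ be a germ field on $\mathbb C^N$ that is holonomic on $K_n$, with value $\sigma$. There is a homotopy $\Psi_\lambda$ of germ fields on $\mathbb C^N$, starting at $\Psi$, with the following properties.*

* *$\Psi_1$ is holonomic on $K_{n+1}$.*
* *On $K_n$, the homotopy is given by a holomorphic family $\sigma_\lambda$ independent of $w$.*
* *$\sigma_\lambda$ and $\sigma_\lambda^{-1}$ are as close as we wish to the constant families $\sigma$ and $\sigma^{-1}$. Closeness refers to $C^\infty$ convergence on compact subsets of $[0,1]\times X_{B_n}$ and $[0,1]\times Y_{B_n}$.*

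*Proof.* Proposition 8(i) gives a homotopy $\Psi_\lambda$ on $K_{n+1}$ from $\Psi$ to a holonomic field. Substitute $\lambda\chi(w)$ for $\lambda$, where $\chi$ is a cutoff equal to $1$ near $K_{n+1}$ and supported in a small neighbourhood of it. This extends the homotopy to $\mathbb C^N$.

Both ends of the homotopy are holonomic on $K_n$. Apply Proposition 8(ii) on $K_n$, and substitute $t=\chi'(w)$, where $\chi'$ is a similar cutoff for $K_n$. We obtain a homotopy on $\mathbb C^N$ with the same ends and with the first two properties.

The automorphisms $g_\lambda=\sigma_\lambda^{-1}\sigma$ of $X_{B_n}$ start at the identity. They are the flow of a smooth family in $\mathfrak a(B_n)$. By (F3), this family has the form $\sum b_i(\lambda,z)e_i$ with $e_i\in\mathfrak a(\mathbb C^N)$.

Replace each $b_i$ by a Taylor polynomial in $z$. By Lemma 2, the resulting vector field has a flow $\tilde g_\lambda$ on all of $X$. As the degree grows, the vector fields converge in $C^\infty$ on compact subsets of $[0,1]\times X_{B_n}$. Hence $\tilde g_\lambda^{\pm1}\to g_\lambda^{\pm1}$ in the same sense. Since $\sigma_\lambda g_\lambda=\sigma$, the homotopy $\Psi_\lambda\circ\tilde g_\lambda$ has all three properties. ∎

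**Proof of the Theorem.** By Propositions 4 and 5, we may assume that $\Phi$ is the diagonal of a germ field on $\mathbb C^N$.

Apply Lemma 9 successively for $n=0,1,2,\dots$. Run the $n$th homotopy during $[t_n,t_{n+1}]$, where $t_n=1-2^{-n}$, using a fixed reparametrisation that is stationary near the ends. The diagonals form a family $\Phi_t$, $0\le t<1$, which starts at $\Phi$ and is both strict and strong. Over $[t_n,1)\times B_n$ it is a holomorphic family.

Embed $X$ and $Y$ as closed complex submanifolds of Euclidean spaces. Choose increasing compact sets $X^{(n)}\subset X_{B_n}$ whose interiors exhaust $X$, and likewise for $Y$. At step $n$, use the last property in Lemma 9 to arrange that
$$\|\Phi_t-\Phi_{t_n}\|_{C^n([t_n,t_{n+1}]\times X^{(n)})}<2^{-n},$$
together with the corresponding estimate for the inverses.

The increments are then summable in every $C^l$ norm on compact sets. So $\Phi_t$ and $\Phi_t^{-1}$ extend smoothly to $t=1$. Their limits are holomorphic, equivariant and mutually inverse, and they induce the identity on $Q$. Thus $\Phi_1:X\to Y$ is a $G$-biholomorphism.

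The extended family is holomorphic over each $(t_n,1]\times B_n$, and hence strict and strong there. These sets cover $\{1\}\times\mathbb C^N$, and both properties are local. Therefore $\Phi_t$, $0\le t\le1$, is a strict and strong family. By Lemma 1 in the strong case, it is the required homotopy. ∎
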